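# Almost Tight Round Bounds for Locally Private Cores and Densest Subgraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under local edge differential privacy (LEDP), densest subgraph and $k$-core decomposition can both be solved with polylogarithmic additive loss and no multiplicative loss. The known protocols that achieve this take at least linearly many rounds, whereas $O(\log n)$ rounds suffice if a factor of $2+\gamma$ may be lost. We prove that for cores this exponential gap is inherent. For every constant $\gamma>0$, approximating even the largest core number within a factor of $2-\gamma$ and polylogarithmic additive loss requires $n/\mathrm{polylog}\,n$ rounds. The bound allows unlimited messages, unlimited computation and approximate privacy, and it is tight up to polylogarithmic factors.

We also prove that any polylogarithmic approximation of densest subgraph, or of the core numbers, requires $\Omega(\log n/\log\log n)$ rounds. So the round complexity of locally private core decomposition is $\tilde\Theta(n)$ for every constant ratio below $2$, and $\tilde\Theta(\log n)$ for every constant ratio above $2$.

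## 1 Introduction

In the local model of edge differential privacy [DLR+22], each node knows its own neighbors and nobody is trusted with the whole graph. The nodes publish noisy messages over several rounds, and the transcript must hide every individual edge. Each round requires the users to come back online, so the number of rounds is a central cost.

The model was introduced for two ways of finding dense parts of a graph. The *densest subgraph problem* (DSG) asks for a subgraph of largest average degree. The *core decomposition* asks, for each node, for the largest minimum degree of a subgraph containing it. Dinitz, Kale, Lattanzi and Vassilvitskii [DKLV25] showed that DSG has an LEDP algorithm whose loss is purely additive and polylogarithmic. Dhulipala, Li and Liu [DLL23] and Henzinger, Sricharan and Zhu [HSZ24] showed the same for cores.

These algorithms are very sequential. The DSG algorithm uses nearly $n^2$ rounds and the core algorithms use $O(n)$. The $O(\log n)$-round algorithms of [DLR+22, DKLV25] lose a factor greater than $2$; see Table 1. Without privacy one round suffices, since every node can publish its neighbors. To our knowledge, no previous lower bound excluded even a two-round private protocol with purely additive polylogarithmic loss, for either problem. Does privacy force accurate protocols to be sequential?

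| Problem | Approximation | Rounds | Reference |
|---|---|---|---|
| Cores | $(1,O(\log n))$ | $O(n)$ | [DLL23] |
| | $(1,\beta)$, $\beta\ge C\log^2 n$ | $O(1+n\log n/\beta^2)$ | Theorem 11 |
| | $(2-\gamma,\beta)$ | $\Omega\big(n\gamma^9/(\beta^9\log^7 n)\big)$ | **Theorem 6** |
| | $(2+\gamma,O(\log^3 n))$ | $O(\log n)$ | [DLR+22] |
| DSG | $(1,O(\log n\sqrt{\log(1/\delta)}))$ | $\tilde O(n^2)$ | [DKLV25] |
| | $(2+\gamma,O(\log^2 n))$ | $O(\log n)$ | [DKLV25] |
| Both | any $(\alpha,\beta)$ | $\Omega\big(\log n/\log(\alpha\beta\log n)\big)$ | **Theorem 10** |

*Table 1. An $(\alpha,\beta)$-approximation has multiplicative loss $\alpha$ and additive loss $\beta$. Here $\epsilon$ is constant, as is $\gamma$ in the upper bounds.*

### 1.1 Our Results and Techniques

#### 1.1.1 Main result: nearly linear rounds below ratio 2

We show that a $(2-\gamma,\mathrm{polylog}\,n)$-approximation of the largest core number needs $n/\mathrm{polylog}\,n$ rounds (Theorem 6). Thus the algorithms of [DLL23, HSZ24] have almost optimal round complexity, and no algorithm with $n^{0.99}$ rounds can improve the constant $2$ of [DLR+22]. The same bound holds for low out-degree orderings (Corollary 7). In particular, the greedy peeling order behind the classical $2$-approximation of DSG cannot be computed privately in few rounds.

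The hard graphs have polylogarithmic maximum degree. Without privacy they could be solved in one round of short messages, so the lower bound is caused by privacy alone.

**Techniques.** The natural attempt is pointer chasing, but it fails. A pointer that changes the answer by $\beta$ must be encoded in about $\beta$ edges at a node. If $\beta\gg\log n$, the node can then announce an $O(\log n)$-bit pointer privately, and all nodes can do so at once.

We instead build a chain of keys $a_0,a_1,a_2,\dots$, each too long for any one node to identify, and encrypt each key under the previous one. A public part of the graph expands $a_{i-1}$ into a table of bits with limited independence. A *reader* node stores one bit of $a_i$ through private edges to random table entries that equal this bit. Given $a_{i-1}$, one noisy count reveals the bit. Without $a_{i-1}$, we show that private messages reveal almost nothing. Privacy keeps the posterior of each edge spread out, and hypercontractivity turns this into a strong tail bound on a likelihood ratio (Section 2). The protocol therefore advances by at most one key per round.

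The core decomposition, on the other hand, decrypts the whole chain. We simulate Boolean gates by powers of paths, with a gap of $k+1$ against $2k$ (Section 3).

#### 1.1.2 Other results

**Densest subgraph.** In Section 4 we show that finding a subgraph of density $2$ in a graph of optimal density $\Theta(d)$, where $d\ge10\log n$, takes $\Omega(\log n/\log d)$ rounds. Hence the parallel algorithm of [DKLV25] is optimal up to a factor of $\log\log n$. The difficulty here is that each edge is known to two nodes, so their inputs are dependent. We handle this by finding inside a random graph a tree of independent alternatives, whose only hidden feature is how they are connected.

**A tradeoff.** Section 5 gives a simple $T$-round algorithm for cores with purely additive loss $\tilde O(\sqrt{n/T})$. So for each constant ratio below $2$, the best additive loss in $T$ rounds is $(n/T)^{\Theta(1)}$, up to polylogarithmic factors.

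**What remains open.** We do not determine this exponent, which lies between $1/9$ and $1/2$. We also do not settle cores at ratio exactly $2$, or the round complexity of purely additive DSG. The construction for Theorem 6 does not apply to DSG, because average degree is diluted by the many nodes that have no private edge.

#### 1.1.3 Related work

The closest lower bound is the $\Omega(\sqrt n)$ additive loss for *one-round* core decomposition in [HSZ24]. Lower bounds and the role of interaction for LEDP subgraph counting are studied in [ELRS23, CP26]. In the ordinary local model, round separations are known for masked parity and pointer chasing [KLN+11, JMR20], and the idea of hiding a bit behind a parity comes from [KLN+11]. That model protects a user's entire input, while LEDP protects only one edge of it.

The threshold $2$ also appears without privacy. Anderson and Mayr [AM84] proved that beating it is P-complete, and our gates follow their circuit simulation, including the feedback from the output. Chan, Sozio and Sun [CSS19] studied it in networks where messages travel only along edges. Assadi et al. [AGL+24] proved polynomial pass lower bounds for computing cores exactly with small memory. None of these bounds applies to unlimited broadcast.

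Our use of hypercontractivity is inspired by [GKK+07]. The viewpoint that privacy bounds the posterior of independent data is that of max-information [RRST16].

### 1.2 Preliminaries and Notation

Graphs are simple and undirected, on a public set $V$ of $n$ nodes. Logarithms are natural unless marked, and $n$ is sufficiently large. Let $\rho(S)=|E(S)|/|S|$ and $\rho(G)=\max_S\rho(S)$.

The *core number* $\mathrm{core}(v)$ is the largest minimum degree of a subgraph containing $v$. The *degeneracy* is $\mathrm{dgn}(G)=\max_v\mathrm{core}(v)$. It is at least $\rho(G)$. It is at most $k$ exactly when the nodes can be deleted one at a time, each having at most $k$ remaining neighbors.

For $\alpha,\beta\ge1$, an *$(\alpha,\beta)$-approximation* of a number $x$ is a number in $[x/\alpha-\beta,\ x+\beta]$. For DSG it is a set $S$ with $\rho(S)\ge\rho(G)/\alpha-\beta$.

**The model.** In each of $T$ rounds, every node $v$ broadcasts a message. The message may depend on its neighborhood $N(v)$, its private coins, the public coins and all earlier messages. Let $\Pi_{\le t}$ be the transcript of the first $t$ rounds, including the public coins. The output is a function of $\Pi_{\le T}$. The protocol is *$(\epsilon,\delta)$-LEDP* if
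$$\Pr[\Pi_{\le T}\in A\mid G]\le e^\epsilon\Pr[\Pi_{\le T}\in A\mid G']+\delta$$
for all events $A$ and all $G,G'$ that differ in one edge. This includes the model of [DLR+22, DKLV25], with the curator's coins treated as public.

We write proofs for countable message spaces. In general, probabilities should be read as densities. In the lower bounds $\epsilon$ is any fixed constant, and hidden constants may depend on it.

**Fact 1.** *There are kernels $M_{v,t}$ such that, given the graph and the previous transcript $\pi_{<t}$, the messages of round $t$ are independent and $v$'s message has law $M_{v,t}(\cdot\mid N(v),\pi_{<t})$.*

Indeed, a transcript constrains each node's private coins separately, in a way that depends only on that node's neighborhood.

**Fact 2.** *If $P(A)\le e^\epsilon Q(A)+\delta$ for all $A$, then $B=\{\omega:P(\omega)>2e^\epsilon Q(\omega)\}$ has $P(B)\le2\delta$.*

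This follows from $P(B)\le P(B)/2+\delta$. Throughout, $\kappa=2e^{2\epsilon}$.

We also use Bonami's hypercontractive inequality [OD14, Chapter 9]. If $g$ is a real function on the uniform Boolean cube and $s\ge2$, then
$$\|g\|_s^2\le\sum_S(s-1)^{|S|}\hat g(S)^2 .$$

## 2 Reading Without the Key

Fix integers $w$ and $1\le q\le k$. A reader's input is a list $x=((j_1,c_1),\dots,(j_q,c_q))\in([w]\times\{0,1\})^q$. Given a table $y\in\{0,1\}^{[k]\times[w]}$ and a bit $b$, the *$(y,b)$-planted* distribution chooses each $j_p$ independently and uniformly, and sets $c_p=y_{p,j_p}\oplus b$. Its density with respect to the uniform distribution is
$$\Lambda_{y,b}(x)=\prod_{p=1}^q\Big(1+(-1)^{y_{p,j_p}+c_p+b}\Big).$$
The next lemma says that a private mechanism that does not know the table can hardly tell planted inputs from uniform ones.

**Lemma 3.** *Let $s\ge2$ be even, $0<\eta\le1/2$ and $w\ge8\kappa sk/\eta^2$. Let $X$ be uniform, and let $\Pi$ be the output on $X$ of a mechanism that is $(2\epsilon,\kappa\delta)$-differentially private under a change of one pair. Let $Y$ be independent of $(X,\Pi)$, with $sk$-wise independent uniform entries. Fix $b$ and put $\ell=\mathbb E[\Lambda_{Y,b}(X)\mid Y,\Pi]$. Then*
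$$\mathbb E\big[\ell\cdot\mathbf 1\{\ell>1+2\eta\}\big]\le2^{1-s}+4\kappa k\delta/\eta .$$

*Proof.* Write $X_p$ for the $p$-th pair. Call $(x,\pi)$ *good* if for every $p$,
$$\Pr[X_p=x_p\mid X_{<p}=x_{<p},\ \Pi=\pi]\le\frac{\kappa}{2w}.$$
By Bayes' rule, the left side equals $\frac1{2w}\Pr[\pi\mid x_{\le p}]/\Pr[\pi\mid x_{<p}]$. The pairs are independent, so these two laws of $\Pi$ are $(2\epsilon,\kappa\delta)$-indistinguishable. By Fact 2 and a union bound, $(X,\Pi)$ is good except with probability $2\kappa k\delta$.

Split $\ell=\ell_{\rm good}+\ell_{\rm bad}$ by inserting the two indicators into the conditional expectation. Since $\mathbb E_Y\Lambda_{Y,b}(x)=1$ for all $x$, we have $\mathbb E\,\ell_{\rm bad}\le2\kappa k\delta$.

Now fix $\pi$ and view $\ell_{\rm good}$ as a polynomial of degree at most $k$ in the signs $(-1)^{y_{p,j}}$. Its constant term is at most $1$. Let $g$ be the polynomial with this term removed. Every set with a nonzero coefficient has the form $S=\{(p,j^*_p):p\in I\}$ for some $I\subseteq[q]$, and
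$$|\hat g(S)|\le\nu(S):=\Pr[\text{good, and }j_p=j^*_p\text{ for all }p\in I\mid\Pi=\pi].$$
Revealing the pairs in order gives $\nu(S)\le(\kappa/w)^{|I|}$. For fixed $I$, the numbers $\nu(S)$ sum to at most $1$.

The polynomial $g^s$ has degree at most $sk$, so its expectation under $Y$ equals its expectation under a uniform table. Hypercontractivity now gives
$$\|g(Y)\|_s^2\le\sum_{I\ne\emptyset}\Big(\frac{s\kappa}w\Big)^{|I|}\le\Big(1+\frac{s\kappa}w\Big)^k-1\le\frac{2\kappa sk}w\le\frac{\eta^2}4 .$$

Finally, if $\ell>1+2\eta$ then $\ell\le\frac2\eta(\ell-1-\eta)$. Moreover,
$$(\ell-1-\eta)_+\le\ell_{\rm bad}+(g-\eta)_+\le\ell_{\rm bad}+\eta\,(g/\eta)^s .$$
So the expectation in the lemma is at most $\frac2\eta(2\kappa k\delta+\eta2^{-s})$. ∎

## 3 Main Result: Nearly Linear Rounds Below Ratio 2

We describe the gates in Section 3.1, assemble the chain of keys in Section 3.2, and analyze protocols in Section 3.3.

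### 3.1 Gates

A *gate* consists of $z\ge2k$ nodes in a row, with an edge between any two at distance at most $k$. For $1\le i\le k$, the $i$-th node from the left has $k+1-i$ *left slots*, and the $i$-th node from the right has $k+1-i$ *right slots*. Thus on each side, every node has exactly $k$ neighbors and slots in total.

Nodes without slots are *ports*. To *fill* a slot from a gate $g$, we join the slot's node to a port of $g$. Each port is reserved for a single slot, and we make each gate just long enough to have the ports required of it.

A *network* is a sequence of gates, each with a Boolean value. One of them is designated as the output. There are five kinds of gate, where $g$ and $g'$ denote earlier gates.

- TRUE has value $1$. Its slots are empty.
- FALSE has value $0$. Its slots are filled from the output gate.
- OR$(g,g')$ has the usual value. Its left slots are filled from $g$ and its right slots from $g'$.
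- AND$(g,g')$ has the usual value. Each slot is filled twice, once from $g$ and once from $g'$.
- A *reader gate* of value $b$ has each slot filled once, from some earlier gate of value $b$.

**Lemma 4.** *If the output has value $0$, the graph of the network has degeneracy at least $2k$. If it has value $1$, the degeneracy is at most $k+1$.*

*Proof.* Suppose the output has value $0$. Then every slot of a gate of value $0$ is filled at least once from a gate of value $0$. So the gates of value $0$ induce a subgraph of minimum degree at least $2k$.

Suppose the output has value $1$. During a sequence of deletions, call a gate *loose* if its slots on one side have no remaining edges and each slot on the other side has at most one. A loose gate can be deleted node by node, starting from the empty side. Each node then has at most $k$ remaining edges toward the other side, and at most one more if it is a port.

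Delete the gates of value $1$ in order. Each is loose at its turn, by the definitions above. This removes the output gate, so FALSE becomes loose. Now delete the remaining gates in order. At its turn, each has lost all of its slot edges. ∎

### 3.2 The Hard Distribution

Set
$$\lambda=\lceil\log_2n\rceil,\quad s=4\lambda,\quad K=sk\lambda,\quad m=4Kk,\quad\eta=\frac1{20m},\quad w=\lceil8\kappa sk/\eta^2\rceil .$$
Then $K=O(k\log^2n)$, $m=O(k^2\log^2n)$ and $w=O(k^5\log^5n)$. We use the construction only when $kw\le n$.

Regard a key $a\in\{0,1\}^K$ as a polynomial of degree less than $sk$ over $\mathbb F_{2^\lambda}$. Evaluate it at $kw$ distinct points and keep one coordinate of each value. This gives a table $y(a)\in\{0,1\}^{[k]\times[w]}$. Each entry is a parity of bits of $a$, and for uniform $a$ the entries are $sk$-wise independent and uniform.

Let $a_0=0$, and let $a_1,\dots,a_L$ be independent uniform keys. The network begins with TRUE and FALSE, which supply the bits of $a_0$ and their negations. It continues with $L$ stages. Stage $i$ has two parts.

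1. **Expansion.** A fixed circuit of AND and OR gates takes the bits of $a_{i-1}$ and their negations. It computes each entry of $y(a_{i-1})$ and its negation. Computing an XOR and its negation takes six gates, so $O(kwK)$ gates suffice.

2. **Reading.** There are $2K$ reader gates, whose values are the bits of $a_i$ and their negations. Their $m$ nodes with slots are the *readers* of stage $i$. Let $v$ be a reader whose gate has value $b_v$. For the $p$-th slot of $v$ and every $(j,c)\in[w]\times\{0,1\}$, reserve a port on the gate that computes $y(a_{i-1})_{p,j}\oplus c$. Independently for each reader, draw $X_v$ from the $(y(a_{i-1}),b_v)$-planted distribution. Fill slot $p$ using the port reserved for $(j_p,c_p)$.

The chosen port lies on a gate of value $y(a_{i-1})_{p,j_p}\oplus c_p=b_v$, so this is a valid network. Its output is the gate holding the first bit of $a_L$.

Charge each port to the slot for which it is reserved. A stage then costs
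$$O(kwK\cdot k^2+mkw)=O(k^9\log^7n)$$
nodes. So the network fits on $n$ nodes whenever
$$1\le L\le\frac{c_0\,n}{k^9\log^7n},\tag{1}$$
for a small constant $c_0>0$, which also ensures $kw\le n$. Unused nodes are isolated. The maximum degree is at most $3k$.

The *star* of a reader consists of the reader and all ports reserved for it. The stars are disjoint. The neighborhood of a node in the star of $v$ depends only on $X_v$, and the neighborhood of a node in no star is fixed.

### 3.3 Analysis

Fix an $(\epsilon,\delta)$-LEDP protocol with $\delta\le n^{-2}$ and $T=L-1$ rounds, where $L$ satisfies (1). Let $\mathbb P$ be the joint law of the keys, the inputs and the transcript. For a set $I$ of stages, let $\mathbb P_I$ be the same law, except that the readers in these stages receive independent *uniform* inputs.

Let $F_v^t(\pi,x)$ be the product, over the nodes in the star of $v$ and the first $t$ rounds, of the probabilities of their messages in $\pi$ when $X_v=x$. For a reader $v$ of stage $i$, define
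$$\ell_v^t=\frac{\mathbb E_x\big[\Lambda_{y(a_{i-1}),b_v}(x)\,F_v^t(\pi,x)\big]}{\mathbb E_x\big[F_v^t(\pi,x)\big]},$$
where $x$ is uniform. The denominator is positive for every transcript that can occur. Note that $\ell^0_v=1$, and that the only messages of round $t$ on which $\ell_v^t$ depends are those of the star of $v$.

Given the keys $a=(a_1,\dots,a_L)$, the inputs $X_v$ are independent. Fact 1 therefore gives
$$\mathbb P(a,\pi_{\le t})=\mathbb P_I(a,\pi_{\le t})\prod_{u}\ell_u^t,\tag{2}$$
where $u$ ranges over the readers of the stages in $I$. Suppose that in round $t$ we record only the messages of the star of one such reader $v$. Then the same identity holds with the product replaced by
$$\ell_v^t\prod_{u\ne v}\ell_u^{t-1}.\tag{3}$$

We can now show that the protocol gains at most one stage per round.

**Lemma 5.** *With $\mathbb P$-probability $1-o(1)$, we have $\ell_v^t\le1+2\eta$ for all $t\le T$ and all readers $v$ of stages $i>t$.*

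*Proof.* For $1\le t<i$ and a reader $v$ of stage $i$, let $I=\{i-1,i\}$. Let $B_{t,v}$ be the event that $\ell_v^t>1+2\eta$, while $\ell_u^{t-1}\le1+2\eta$ for all readers $u$ of the stages in $I$. If the conclusion fails, consider the first round $t$ in which it does. Since $i-1>t-1$, some $B_{t,v}$ occurs.

The event $B_{t,v}$ is determined by the keys, the first $t-1$ rounds, and the messages of the star of $v$ in round $t$. By (3),
$$\mathbb P(B_{t,v})\le(1+2\eta)^{2m}\;\mathbb E_I\big[\ell_v^t\,\mathbf 1\{\ell_v^t>1+2\eta\}\big].$$
The first factor is at most $e^{1/5}<2$.

To bound the second factor, work under $\mathbb P_I$ and fix all keys other than $a_{i-1}$. This fixes $b_v$. We check the hypotheses of Lemma 3.

- The key $a_{i-1}$ is used only to draw the inputs of stages $i-1$ and $i$, and these are now uniform. So $a_{i-1}$ is uniform and independent of $(X_v,\Pi_{\le t})$.
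- The input $X_v$ is uniform and independent of all other inputs. Changing one of its pairs deletes one edge and inserts another. So the map from $X_v$ to $\Pi_{\le t}$ is $(2\epsilon,(1+e^\epsilon)\delta)$-differentially private, and $1+e^\epsilon\le\kappa$.
- By Bayes' rule, $\ell_v^t$ is the conditional expectation of $\Lambda_{y(a_{i-1}),b_v}(X_v)$ given the table and $\Pi_{\le t}$.

Hence $\mathbb P(B_{t,v})=O(n^{-4}+kmn^{-2})$. There are at most $L^2m$ such events, so their total probability is $O(L^2km^2/n^2)=O(L^2k^5\log^4n/n^2)$. This is $o(1)$ by (1). ∎

**Theorem 6.** *Fix $\epsilon>0$, and let $\delta\le n^{-2}$, $0<\gamma\le1$ and $\beta\ge1$. Suppose a $T$-round $(\epsilon,\delta)$-LEDP protocol outputs a $(2-\gamma,\beta)$-approximation of the degeneracy with probability at least $3/5$ on every $n$-node graph. Then*
$$T+1=\Omega\!\left(\frac{\gamma^9\,n}{\beta^9\log^7n}\right).$$

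*Proof.* Let $k=\lceil7\beta/\gamma\rceil$ and $L=T+1$. If (1) fails we are done, so assume it holds. We have
$$\frac{2k}{2-\gamma}-k\ge\frac{\gamma k}2>2\beta+1,$$
so $2k/(2-\gamma)-\beta>k+1+\beta$. By Lemma 4, a correct estimate determines the first bit of $a_L$.

Under $\mathbb P_{\{L\}}$ the transcript is independent of $a_L$, so any guess for this bit is right with probability $1/2$. On the event of Lemma 5, the product in (2) for $I=\{L\}$ and $t=T$ is at most $(1+2\eta)^m\le e^{1/10}$. Thus under $\mathbb P$ the guess is right with probability at most $e^{1/10}/2+o(1)<3/5$, a contradiction. ∎

**Corollary 7.** *Let $\epsilon,\gamma>0$ be constants with $\gamma\le1$, let $\delta\le n^{-2}$, and let $\beta=\mathrm{polylog}\,n$. Under $(\epsilon,\delta)$-LEDP, each of the following needs $n/\mathrm{polylog}\,n$ rounds to succeed with probability $2/3$:*

1. *computing $(2-\gamma,\beta)$-approximations of all core numbers;*
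2. *finding a nonempty set that induces minimum degree at least $\mathrm{dgn}(G)/(2-\gamma)-\beta$;*
3. *ordering the nodes so that each has at most $(2-\gamma)\,\mathrm{dgn}(G)+\beta$ later neighbors.*

*Proof.* For the first task, take the largest estimate. For the others, add one round in which the nodes publish their degrees into the set, or their numbers of later neighbors, with $\mathrm{Lap}(2)$ noise. This adds at most $1$ to $\epsilon$, and all noise is $O(\log n)$ with probability $1-o(1)$.

For the second task, take the smallest value published by a node of the set. For the third, divide the largest value by $2-\gamma$. Either result is a $(2-\gamma,\beta+O(\log n))$-approximation of the degeneracy, so Theorem 6 applies. ∎

## 4 A Round Lower Bound for Densest Subgraph

We now allow any approximation ratio. We will show that a protocol with few rounds treats a node of a random graph almost exactly as it treats the root of a random tree.

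### 4.1 Frames

Fix integers $d,w\ge1$. A *frame* of height $0$ is a single node, which is its root and is called a *terminal*. A frame of height $h\ge1$ has a root joined to at most $2d$ *middle* nodes. Each middle node has at most $2d$ slots, and each slot has a list of $w$ frames of height $h-1$, called its *candidates*. All candidates are disjoint.

To *fill* a frame with a sign $b\in\{\pm1\}$, give this sign to its root and middle nodes. Then, independently for each slot:

1. Choose a uniformly random candidate and join its root to the slot's middle node.
2. Fill that candidate with $b$, and fill the other candidates with independent uniform signs.

The result is a forest in which each tree has a single sign.

An *environment* is a rule that maps the signs of the terminals to a set of additional edges, none of which touches a non-terminal node of the frame. Run a fixed $(\epsilon,\delta)$-LEDP protocol on the resulting graph. The *view* at time $t\ge0$ consists of $\Pi_{\le t}$ and the signs of all terminals. The view at time $-1$ is empty. For uniform $b$, define
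$$D(h,t)=\max\ \mathbb E\big[\mathbb E[b\mid\text{view at time }t]^2\big],$$
where the maximum is over all frames of height $h$ on $V$ and all environments.

**Lemma 8.** *There is an integer $A$ with $d^4\le A=O(d^4)$, independent of $w$, such that $D(h,t)\le(3A)^h(w^{t-h}+w\delta)$.*

*Proof.* Let $\Delta^2(P,Q)=\frac12\sum(P-Q)^2/(P+Q)$. If $P_\pm$ are the laws of the view given $b=\pm1$, then the quantity maximized in $D(h,t)$ equals $\Delta^2(P_+,P_-)$. The function $\Delta^2$ is jointly convex. The Hellinger metric $\mathsf H(P,Q)=\|\sqrt P-\sqrt Q\|_2$ satisfies $\Delta^2\le\mathsf H^2\le2\Delta^2$.

Let $h\ge1$ and $t\ge0$. Change the sign used at the top-level slots one slot at a time. There are at most $4d^2$ of them, so by the triangle inequality $D(h,t)$ is at most $32d^4$ times the largest value of $\Delta^2$ for a change at one slot. By convexity we may fix the outcomes at all other slots. From now on, $P_\pm$ denote the laws of the view for the two signs at the remaining slot.

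Let $v$ be the slot's middle node, and let $u_1,\dots,u_w$ be the roots of its candidates. Let $P_0$ be the experiment in which the slot has no edge and the candidates have independent uniform signs $b_1,\dots,b_w$. Put $\mu_j^t=\mathbb E_0[b_j\mid\text{view at time }t]$.

Under $P_0$, the signs of the terminals determine the neighborhoods of $v$ and of every $u_j$. By Fact 1, adding the edge $vu_j$ therefore multiplies the probability of a transcript by a factor $r_j$ that is determined by the view. Thus
$$P_\pm=P_0\cdot\frac1w\sum_jr_j\,(1\pm\mu_j^t)$$
wherever all the $r_j$ are defined.

By Fact 2, applied for each fixed filling, the set of views where some $r_j$ is undefined or outside $[1/\kappa,\kappa]$ has probability $O(w\delta)$ under $P_0$. By privacy, the same holds under $P_\pm$. With $\bar r_j=\min(r_j,\kappa)$, we get
$$\Delta^2(P_+,P_-)\le\kappa\,\mathbb E_0\Big[\Big(\frac1w\sum_j\bar r_j\mu_j^t\Big)^2\Big]+O(w\delta).\tag{4}$$

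Under $P_0$, given the terminal signs, the fillings of the candidates are independent, and each node's neighborhood depends on at most one of them. By Fact 1, the fillings remain independent given the view.

For $t\ge1$, let $\mathcal F$ consist of the view at time $t-1$ and the messages of $v,u_1,\dots,u_w$ in round $t$. These messages carry no further information about the fillings. So $\mathcal F$ determines every $\bar r_j$, and given $\mathcal F$ the increments $\mu_j^t-\mu_j^{t-1}$ are independent with mean zero. The same holds for $t=0$ with trivial $\mathcal F$, since then $r_j=1$. Hence the expectation in (4) equals
$$\mathbb E_0\Big[\Big(\frac1w\sum_j\bar r_j\mu_j^{t-1}\Big)^2\Big]+\frac1{w^2}\sum_j\mathbb E_0\big[\bar r_j^2(\mu_j^t-\mu_j^{t-1})^2\big].$$

Once the other candidates' fillings are fixed, the rest of the graph is an environment for candidate $j$. Revealing these fillings can only increase the second moment of the posterior mean, so $\mathbb E_0(\mu_j^{t'})^2\le D(h-1,t')$ for all $t'$. Also $\mathbb E_0(\mu_j^t-\mu_j^{t-1})^2\le\mathbb E_0(\mu_j^t)^2$. For a suitable $A=O(d^4)$, we conclude that
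$$D(h,t)\le A\Big(D(h-1,t-1)+\frac{D(h-1,t)}w+w\delta\Big).$$
The lemma follows by induction from $D(0,t)\le1$ and $D(h,-1)=0$. ∎

### 4.2 Finding a Frame in a Random Graph

Let $d\ge10\log n$ and $1\le T\le c_1\log n/\log d$, for a small constant $c_1>0$. Set
$$w=(3A)^4,\qquad h=2T,\qquad Z=(5d^2w)^h,\qquad p=d/\sqrt n .$$
A frame of height $h$ has at most $Z$ nodes. We choose $c_1$ so that $Z\le n^{1/20}$. Since $Z\ge d^{32}$, this gives $d\le n^{1/640}$.

A *random tree of height $j$* is a Galton–Watson tree with $\mathrm{Poi}(d)$ offspring, cut off at depth $2j$. The hard graph $G$ is the disjoint union of:

- a graph $H$ on $Z+\mathrm{Poi}(\sqrt n)$ nodes, in which each pair is an edge independently with probability $p$;
- for each $0\le j\le h$, a collection of $Z+\mathrm{Poi}(n^{3/4})$ independent random trees of height $j$.

We pad with isolated nodes and label all nodes uniformly at random. An offspring count exceeds $2d$ with probability at most $n^{-3}$. So everything fits on $n$ nodes except with probability $O(n^{-2})$, in which case we use the empty graph.

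For $b=+1$, let $u^*$ be the first node of $H$. For $b=-1$, let $u^*$ be the root of the first tree of height $h$. Here "first" refers to the order before labeling.

**Lemma 9.** *There is a distribution over frames of height $h$ and environments with the following property. For each $b$, filling the frame with $b$ gives a graph and a root whose joint law is within total variation distance $n^{-1/6}$ of the law of $(G,u^*)$.*

*Proof.* Draw a frame in which all numbers of middle nodes and of slots are independent $\mathrm{Poi}(d)$ variables, capped at $2d$. The environment has $\mathrm{Poi}(n^{3/4})$ random trees of each height and $\mathrm{Poi}(\sqrt n)$ *background* nodes. It tosses a coin of bias $p$ for each pair among the background nodes and terminals. The pair is an edge if its coin is heads and neither node is a negative terminal. All labels are uniformly random.

The shape of a frame does not depend on the signs. So we can generate the frame together with its filling, one tree at a time. Apart from the cap, each tree is a random tree of the appropriate height. Each slot that appears requests $w-1$ further trees with independent uniform signs.

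We run this process inside $G$. For a negative tree, take the next unused tree of the required height. For a positive tree, take as root the next unused node among the first $Z$ nodes of $H$, which we call the *reserve*. To expand a node of a positive tree, take as its children its undiscovered neighbors outside the reserve.

After $z\le Z$ expansions, Poisson thinning shows that the number of undiscovered nodes outside the reserve is $\mathrm{Poi}(\sqrt n(1-p)^z)$, independently of what has been seen. Pairs of unexpanded nodes have not been examined. The two experiments therefore differ only in the following ways.

1. Offspring counts in $H$ have mean $d(1-p)^z$ rather than $d$, and no count in $G$ is capped. This costs $O(Z^2dp+Zn^{-3})$ in total variation.
2. An expanded node might have an extra edge to a reserve node or a previously discovered node. This has probability $O(Z^2p)$.
3. The number of leftover nodes of $H$ is not exactly $\mathrm{Poi}(\sqrt n)$. It is shifted by at most $Z$, and its Poisson mean is changed by at most $Zd$. This costs $O(Zd\,n^{-1/4})$.
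4. The numbers of leftover trees are shifted by at most $Z$. This costs $O(hZn^{-3/8})$.

Together with the probability that the graph does not fit, these sum to less than $n^{-1/6}$. ∎

### 4.3 Putting It Together

**Theorem 10.** *Fix $\epsilon>0$ and let $\delta\le1/n$. There is a constant $c>0$ such that, if*
$$1\le T\le\frac{c\log n}{\log(\alpha\beta\log n)},$$
*then no $T$-round $(\epsilon,\delta)$-LEDP protocol gives an $(\alpha,\beta)$-approximation for DSG with probability $2/3$ on every $n$-node graph. The same holds for approximating all core numbers.*

*Proof.* Let $d=\lceil10\alpha\beta\log n\rceil$, and use the graph $G$ above. Lemma 8 gives
$$D(h,T)\le(3A)^{-h}+Z^2\delta\le d^{-8}.$$
The total variation distance between the views for the two signs is at most $\sqrt{D(h,T)}$. By Lemma 9, any test based on $u^*$ and the transcript thus has acceptance probabilities for $b=+1$ and $b=-1$ that differ by at most
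$$d^{-4}+2n^{-1/6}=o(d^{-2}).\tag{5}$$

With probability $1-o(1)$, the graph $H$ has at most $2\sqrt n$ nodes, at most $d\sqrt n$ edges, and density at least $d/3$. When $|H|\le2\sqrt n$, the expected number of $x$-node subsets of $H$ with density at least $2$ is at most
$$\binom{|H|}{x}\binom{\binom x2}{2x}p^{2x}\le\Big(\frac{3d^2x}{\sqrt n}\Big)^x .$$
Summing over $x\le\sqrt n/(6d^2)$ gives $o(1)$. So with probability $1-o(1)$, every subset of $H$ with density at least $2$ contains at least a $1/(12d^2)$ fraction of $H$.

Suppose the protocol solves DSG, and let $R$ be its output. On success, $\rho(R)\ge d/(3\alpha)-\beta\ge2$. The graph outside $H$ is a forest, so
$$|E(R\cap H)|\ge2|R|-|R\setminus H|.$$
Hence $R\cap H$ is nonempty with density at least $2$, and $|R|\le|E(H)|\le d\sqrt n$.

If the protocol approximates core numbers instead, let $R$ be the set of nodes with estimate above $1+\beta$. On success, $R\subseteq H$ and $R$ contains a subgraph of minimum degree at least $d/3$. In both cases, with probability $2/3-o(1)$, the set $R$ has size at most $d\sqrt n$ and contains a $1/(12d^2)$ fraction of $H$.

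Consider the test that accepts when $u^*\in R$ and $|R|\le d\sqrt n$. For $b=+1$, symmetry makes $u^*$ uniform in $H$ given the labeled graph and its decomposition. So the test accepts with probability at least $1/(20d^2)$. For $b=-1$, the node $u^*$ is uniform among the roots of the trees of height $h$. So the test accepts with probability $O(dn^{-1/4})=o(d^{-2})$. This contradicts (5). ∎

## 5 A Simple Tradeoff Between Rounds and Loss

Finally, we show that a polynomial dependence on $\beta$ in Theorem 6 is necessary. The algorithm runs minimum-degree peeling in $T$ batches of at most $B=\lceil n/T\rceil$ nodes. Between batches it maintains degrees with the binary mechanism [DNPR10], as in [HSZ24]. Within a batch it uses a noisy copy of the adjacency matrix. Let $\sigma=4(\lceil\log_2n\rceil+2)/\epsilon$.

**Algorithm Batched-Peeling$(T)$**

1. In round $1$, each node $v$ publishes $\deg(v)+\mathrm{Lap}(\sigma)$. It also publishes $\tilde G_{vu}=\mathbf 1\{uv\in E\}+\mathrm{Lap}(4/\epsilon)$ for every $u\ne v$.
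2. After round $t$, the curator deletes batch $t$ one node at a time, always choosing a node of smallest estimated remaining degree.
3. In round $t+1$, for $t<T$, let $2^i$ be the largest power of two dividing $t$. Each node publishes its number of neighbors in the last $2^i$ batches, plus $\mathrm{Lap}(\sigma)$.
4. During batch $t$, the estimated remaining degree of $v$ starts from its noisy degree. We subtract the $O(\log n)$ published counts whose blocks partition batches $1,\dots,t-1$. We also subtract $\tilde G_{vu}$ for each $u$ already deleted in batch $t$.
5. The output $\widehat{\mathrm{core}}(v)$ is the largest estimate that any node had at its deletion, among $v$ and the nodes deleted before it.

**Theorem 11.** *For $1\le T\le n$ and $\epsilon>0$, Batched-Peeling is $(\epsilon,0)$-LEDP and uses $T$ rounds. With probability at least $1-1/n$, every $v$ satisfies*
$$|\widehat{\mathrm{core}}(v)-\mathrm{core}(v)|=O\!\left(\frac{\sqrt{(n/T)\log n}+\log^2n}{\epsilon}\right).$$

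*Proof.* Fix a transcript, which fixes the batches. Each batch lies in at most one published block of each size. So one edge affects two entries of $\tilde G$ and at most $2(\lceil\log_2n\rceil+2)$ counts, each by one. The two groups change the density of the transcript by a factor of at most $e^{\epsilon/2}$ each.

The curator consults $\tilde G_{vu}$ only after deciding to delete $u$. So for each $v$, the noise terms of these entries are independent in the order in which they are consulted. A sum of $j$ independent $\mathrm{Lap}(\tau)$ variables has magnitude $O(\tau(\sqrt{j\log n}+\log n))$ with probability at least $1-n^{-4}$. By a union bound, every estimated degree at every step is within $\xi$ of the truth, where $\xi$ is the bound in the theorem.

At the deletion that defines $\widehat{\mathrm{core}}(v)$, the remaining graph contains $v$ and has minimum degree at least $\widehat{\mathrm{core}}(v)-\xi$. Hence $\mathrm{core}(v)\ge\widehat{\mathrm{core}}(v)-\xi$.

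Conversely, take a subgraph that contains $v$ and has minimum degree $\mathrm{core}(v)$. Its first deleted node is deleted no later than $v$, with estimate at least $\mathrm{core}(v)-\xi$. Hence $\widehat{\mathrm{core}}(v)\ge\mathrm{core}(v)-\xi$. ∎
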